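\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\noindent\emph{Proof} : }{\hfill$\Box$\par\medskip}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\begin{document}
\title{PN power mappings on $\F_{p^n}$ with no restriction on the exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

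\hrule \vspace{0.5cm}
\noindent\textbf{\textit{Abstract}} : Leducq and Zieve determined the power mappings $x\mapsto x^m$ which are PN on infinitely many extensions of $\F_p$. Their methods need $m$ to be small compared with the field. We consider a single field $\F_{p^n}$ and an arbitrary exponent. For $p\geq7$ and $n$ prime, we prove that the known list of PN exponents is complete up to a number of classes bounded independently of $n$. For every odd $p$ and every odd $n$, we prove that a PN exponent, multiplied by a bounded integer or by some $1+p^l$, is congruent to a sum of boundedly many terms $\pm p^i$. The proofs use Stickelberger's theorem and random multiples of $m$.
\\
\hrule

\section{Introduction}

In \cite{Leducq}, Leducq proves that if $m\equiv1\bmod p$ and $x\mapsto x^m$ is perfectly nonlinear on infinitely many extensions of $\F_p$, then $m=1+p^l$. There the exponent is fixed and the field grows. Here the exponent may depend on the field.

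Throughout, $p$ is a prime, $q=p^n$ and $N=q-1$.

\begin{definition}For $p$ odd, $\phi:\F_q\to\F_q$ is perfectly nonlinear (PN), or planar, if $x\mapsto\phi(x+a)-\phi(x)$ is bijective for every $a\in\F_q^*$. If $x\mapsto x^m$ is PN, we call $m$ a PN exponent. Its class is the set of residues $p^im\bmod N$.\end{definition}

Up to class, the known PN exponents are the following.

\begin{proposition}[\cite{CM}]The exponent $m$ is PN on $\F_{p^n}$ if
\begin{enumerate}
\item $m=1+p^l$, with $l\geq0$ and $n/\gcd(n,l)$ odd, or
\item $p=3$ and $m=(3^l+1)/2$, with $\gcd(l,2n)=1$.
\end{enumerate}\end{proposition}

This list is conjectured to be complete. After the work of Leducq and of Hernando, McGuire and Monserrat \cite{HMM}, Zieve \cite{Zieve} proved the conjecture in the range $(m-1)^4\leq q$. For unrestricted $m$, it is known when $n\leq3$ \cite{Johnson,Coulter,BCV}, when $n=4$ and $p\geq5$ \cite{CL}, and when $n$ is a power of $2$ and $p\geq7$ \cite{BB}. When $n$ is a large prime, these results leave a positive proportion of the exponents prime to $N/(p-1)$ undecided. Our main theorem leaves a bounded number of classes.

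\begin{theorem}\label{main}For every $p\geq7$ there is a constant $C=C(p)$ with the following property. If $n$ has no prime factor $\leq C$ and $m$ is a PN exponent on $\F_{p^n}$, then either
\begin{enumerate}
\item[(i)] $m\equiv p^i+p^j\bmod N$ for some $i,j$, or
\item[(ii)] $tm\equiv p^iP(p^r)\bmod N$ for some $i$, where $er\equiv1\bmod n$, the integers $t,e$ lie in $[1,C]$, and $P\in\Z[Y]$ has degree and coefficients at most $C$ in absolute value.
\end{enumerate}\end{theorem}

\begin{corollary}For $p\geq7$ and $n$ prime, the number of classes of PN exponents on $\F_{p^n}$ other than those of the $1+p^l$ is bounded in terms of $p$ alone.\end{corollary}

\begin{proof}There are finitely many primes $n\leq C$. For the others, there are boundedly many triples $(t,e,P)$, and each gives at most $t$ classes.\end{proof}

Theorem \ref{main} rests on a result valid in every characteristic and every odd degree. The \emph{weight} $\wt(x)$ of an integer $x$ is the least number of terms $\pm p^i$ whose sum is congruent to $x$ modulo $N$. For $p=2$ and $n$ odd, recall that a function is almost bent (AB) if its Walsh coefficients lie in $\{0,\pm2^{(n+1)/2}\}$.

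\begin{theorem}\label{structure}For every prime $p$ there is a constant $C=C(p)$ with the following property. Let $n$ be odd, and let $x\mapsto x^m$ be PN on $\F_{p^n}$ (or AB, if $p=2$). Then $\wt(bm)\leq C$, where either $1\leq b\leq C$ or $b=1+p^l$ for some $l$. If $p\geq7$, one can take $1\leq b\leq C$.\end{theorem}

\begin{corollary}For fixed $p$ and odd $n\geq3$, there are at most $n^{O(1)}$ PN exponents modulo $N$ (AB exponents, if $p=2$).\end{corollary}

\begin{proof}There are $n^{O(1)}$ choices for $b$ and $bm$ modulo $N$. Moreover $\gcd(b,N)$ is bounded, because $\gcd(1+p^l,N)\leq2$ for odd $n$.\end{proof}

\begin{remark}We do not prove the conjecture: alternative (ii) is not eliminated.\end{remark}

We start from the digit inequality of Beierle and Beyne \cite{BB}, whose binary form is in \cite{CCD}. Part 2 recalls it. In Part 3, we show that an integer of large weight satisfying this inequality has a simple multiple of much smaller weight. The idea of choosing most variables at random and a few more according to their effect is familiar from constraint satisfaction; see Barak et al.\ \cite{Barak}. Part 4 proves Theorem \ref{structure}, and Part 5 proves Theorem \ref{main}. We end with the cases left open.

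\section{Digits of the multiples of $m$}

Implied constants may depend on $p$, and $X\ll Y$ means $X\leq cY$ for a constant $c$. Let $s(j)$ be the sum of the base $p$ digits of $j\geq0$, and let $\langle x\rangle\in[0,N)$ be the residue of $x$. The \emph{coordinates} of an integer $x$ are
$$x_i=p^ix/N\in\mathbb R/\Z\qquad(i\in\Z/n).$$
They satisfy $s(\langle x\rangle)=(p-1)\sum_i\{x_i\}$. We write $\|\theta\|$ for the distance to $\Z$, and
$$\psi(\theta)=\{\theta\}-\tfrac12,\qquad \e(\theta)=\exp(-2\pi\sqrt{-1}\,\theta).$$
With this sign, $\psi$ has Fourier series $\sum_{t\geq1}\im\e(t\theta)/(\pi t)$.

Both $s$ and $\wt$ are subadditive and submultiplicative. Also $\wt(x)\leq pn$, and $\wt(j)\leq s(j)\ll\log 2j$ for $j\geq1$.

\begin{lemma}\label{weight}For $0<\beta\leq1$ and $0<\eta<1/3$,
$$\wt(x)\leq p\,\#\{i:\|x_i\|\geq\tfrac1{2p}\},\qquad \sum_i\|x_i\|^\beta\ll\frac{\wt(x)}\beta,$$
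and $\#\{i:\|x_i\|>\eta\}\ll\wt(x)\log(1/\eta)$.\end{lemma}

\begin{proof}Represent $x_i$ by $\theta_i\in[-\frac12,\frac12)$. The integers $p\theta_i-\theta_{i+1}$ have modulus at most $p$ and vanish when $|\theta_i|<1/(2p)$. They satisfy $\sum_{i=0}^{n-1}(p\theta_i-\theta_{i+1})p^{n-1-i}=N\theta_0\equiv x$. This gives the first bound. The second is a geometric series for $x=\pm p^a$, and follows in general by subadditivity. For the third, take $\beta=1/\log(1/\eta)$.\end{proof}

We say that $x$ \emph{satisfies $D(\lambda)$} if
$$\sum_i\psi((xj)_i)\leq\lambda s(j)\quad\text{for all integers }j\geq0.$$
Then $bx$ satisfies $D(\lambda s(b))$ for every $b\geq1$.

\begin{lemma}\label{stick}A PN or AB exponent $m$ satisfies $D(1/(p-1))$. If $m$ is PN, then $\gcd(m,N)=2$, $m\equiv2\bmod(p-1)$, and for every integer $k$,
\begin{equation}\label{dual}\sum_i\psi(k_i)\leq\frac{s(\langle mk\rangle)}{p-1},\qquad\sum_i\psi(k_i+\tfrac12)\leq\frac{s(\langle mk\rangle)}{p-1}.\end{equation}\end{lemma}

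\begin{proof}The first assertion is in \cite{BB,CCD}; we recall why it holds. Let $\chi$ be the canonical additive character. For $b\neq0$, the sum $\sum_x\chi(bx^m+x)$ has $p$-adic valuation at least $n/2$. Let $mj\not\equiv0\bmod N$. Multiplying by the $(-j)$th power of the Teichm\"uller character of $b$ and summing over $b$ gives a product of two Gauss sums. Stickelberger's theorem then yields
$$s(\langle j\rangle)+s(\langle-mj\rangle)\geq n(p-1)/2.$$
Since $s(\langle-y\rangle)=n(p-1)-s(\langle y\rangle)$ for $y\not\equiv0$, this gives $D(1/(p-1))$, the case $mj\equiv0$ being trivial.

The two arithmetic properties of $m$ are in \cite{CM} and \cite{Johnson}. Taking $j\equiv-k$ gives the first inequality of \eqref{dual}, which is trivial for $k\equiv0,N/2$. Replacing $k$ by $k+N/2$ gives the second.\end{proof}

We use Vaaler's approximation \cite{Vaaler}. For $H\geq1$ there is a polynomial $f_H(\theta)=\sum_{t=1}^Hc_t\e(t\theta)$, with $0\leq\pi tc_t\leq1$ and $\pi tc_t=1+O(t^2/H^2)$, such that
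$$|\psi-\im f_H|\leq G_H,\qquad G_H(\theta)=\frac1{2H+2}\sum_{|t|\leq H}\Bigl(1-\frac{|t|}{H+1}\Bigr)\e(t\theta).$$
Note that $G_H\geq0$, and $G_H(\theta)\geq1/5$ for $\|\theta\|\leq1/(4H)$. An \emph{error term of order $H$} is a real trigonometric polynomial of degree at most $H$ whose coefficients are $O(H^{-1/6})$ and have moduli of sum $O(\log^2H)$.

Condition $D$ only concerns multipliers $j\geq0$. One multiple of small weight allows multipliers of both signs.

\begin{lemma}\label{twosided}Let $x$ satisfy $D(1)$, and let $b\geq1$ be such that $s(b),\wt(bx)\leq\Lambda$. For every large $H$ there is an error term $E$ of order $H$ such that
$$\sum_i(\im\e+E)((xA)_i)\ll\Lambda\log^3H\cdot\wt(A)\quad\text{for all }A\in\Z.$$\end{lemma}

\begin{proof}We may assume $p\nmid b$, so that $s(b-1)<s(b)$. Write $A\equiv A^+-A^-$ with $A^\pm\geq0$ and $s(A^+)+s(A^-)\leq\wt(A)$. Put
$$k=xA,\qquad z=bxA^-,\qquad j=A^++(b-1)A^-.$$
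Then $xj\equiv k+z$ and $s(j),\wt(z)\leq\Lambda\wt(A)$. With $H_0=\lfloor H^{2/3}\rfloor$, we have
$$\psi(k_i)\leq\psi(k_i+z_i)+\|z_i\|+1_{\|z_i\|>1/(4H_0)}+5G_{H_0}(k_i).$$
By $D(1)$ and Lemma \ref{weight},
$$\sum_i(\im f_{H_0}-6G_{H_0})(k_i)\ll\Lambda\log H\cdot\wt(A).$$
Apply this to $\mu(v)vA$ for each squarefree $v\leq H^{1/3}$, where $\mu$ is the M\"obius function. Multiply by $\pi/v$ and add. In the resulting odd part, the coefficient of $\im\e(r\theta)$ is $1_{r=1}+O(H^{-2/3})$ for $r\leq H^{1/3}$. For larger $r\leq H$, its modulus is at most the number of divisors of $r$ divided by $r$. The even part $-6\pi\sum_v\mu(v)^2G_{H_0}(v\theta)/v$ is also an error term.\end{proof}

\section{Weight bounds}\label{P3}

We fix $\varepsilon=10^{-4}$.

\begin{proposition}\label{key}Let $w=\wt(x)$ be large in terms of $p$, and let $H=\lceil\exp(\log^2w)\rceil$.
\begin{enumerate}
\item[(I)] If $x$ satisfies $D(w^\varepsilon)$, then $\wt(bx)\leq w^{1-\varepsilon}$ for some $b\geq1$ with $s(b)\leq\log^6w$.
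\item[(II)] Suppose that $\sum_i(\im\e+E)((xA)_i)\leq w^\varepsilon\wt(A)$ for all $A\in\Z$, where $E$ is an error term of order $H$. Then $\wt(bx)\leq w^{1-\varepsilon}$ for some $b$ with $b=1+p^l$ or $1\leq b\leq2H$.
\end{enumerate}\end{proposition}

We prove both statements together, assuming that no such $b$ exists. We write $X\lesssim Y$ for $X\leq Y(\log w)^{O(1)}$. A quantity is \emph{negligible} if it is $O(w^{-B})$ for every fixed $B$. All estimates are uniform in $n$.

\subsection{A random multiple of $x$}

Put $\alpha=\log^{-4}w$, $\kappa(\theta)=|1-\e(\theta)|^\alpha$ and $V(y)=\sum_a\kappa(y_a)^2$. The function $\kappa$ is even and subadditive, and $\kappa(t\theta)\leq(1+o(1))\kappa(\theta)$ for $|t|\leq2H$. By Lemma \ref{weight}, both $V(y)$ and $\sum_a\kappa(y_a)$ are $\gg\wt(y)$ and $\lesssim\wt(y)$.

In case (I) we first normalize $x$. As long as $V(tx)<0.99V(x)$ for some $1\leq t\leq H$, we replace $x$ by $tx$. After $O(\log w)$ steps, the total multiplier has digit sum $O(\log^3w)$, so $V$ is still $\gg w^{1-\varepsilon}$ by assumption. Hence the process stops within $O(\log w)$ steps. Keeping the same $w$ and writing $V=V(x)$, we get
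\begin{equation}\label{stable}0.99V\leq V(tx)\leq1.01V\qquad(1\leq t\leq H).\end{equation}

In both cases we now have $\wt(x)\lesssim w$, and
\begin{equation}\label{norel}\wt(bx)>w^{1-\varepsilon}\end{equation}
for the following $b$:
\begin{itemize}
\item in case (I), all nonempty sums of at most $1000$ terms $tp^i$ with $1\leq t\leq2H$;
\item in case (II), all such single terms, and all $p^i+p^{i'}$.
\end{itemize}
Let $\varphi=\im f+E$, where $f=f_H$ and $E=-G_H$ in case (I), and $f=\e$ in case (II). We write $f=\sum_{t\geq1}c_t\e(t\theta)$.

A \emph{configuration} is a finite family of points $(a,\tau)$, with a site $a\in\Z/n$ and a nonzero integer $\tau$, positive in case (I). Its \emph{value} is $A=\sum\tau p^a$ and its \emph{cost} is $\sum s(|\tau|)$. For a random configuration whose law is invariant under translation of the sites, the hypothesis gives
\begin{equation}\label{hyp}\E\,\varphi((xA)_0)\lesssim w^\varepsilon\,\E(\text{cost})/n.\end{equation}

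We draw $\tau$ from the Sibuya law \cite{Sibuya} on the positive integers, defined by $\E z^\tau=1-(1-z)^\alpha$. In case (II) we multiply it by an independent uniform sign. We have $\PP(|\tau|>j)=\prod_{i\leq j}(1-\alpha/i)\leq j^{-\alpha}$, so $\E s(|\tau|)\lesssim1$. The reason for this choice is that
\begin{equation}\label{sector}K(\theta):=1-\E\,\e(\tau\theta)=(1+O(\alpha))\kappa(\theta).\end{equation}
In case (II), $K$ is real.

At each site, independently, put a Poisson number of points of mean $\rho=w^{-1+2\varepsilon}$, with independent $\tau$'s. Let $A$ be the value of this configuration, and let $k=xA$. For $b\in\Z$,
$$\nu(b):=\E\,\e((bk)_0)=\exp\Bigl(-\rho\sum_aK((bx)_a)\Bigr).$$
We shall use three facts.
\begin{enumerate}
\item[(a)] For $b$ as in \eqref{norel}, $\nu(\pm b)$ is negligible.
\item[(b)] If $|\epsilon_t|\ll H^{-1/6}$ and $\sum|\epsilon_t|\lesssim1$, then $\sum_{|t|\leq H}\epsilon_t\e(tk_i)$ has negligible $L^2$ norm. This follows from (a) by expanding the square.
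\item[(c)] Call a complex number \emph{almost positive} if it is $r(1+o(1))$ plus a negligible quantity, with $r\geq0$. A number $\exp(-U(1+O(\alpha)))$ with $U\geq0$ is almost positive, as one sees by separating $U\leq\log^3w$ from $U>\log^3w$. By \eqref{sector}, this applies to every $\nu(b)$. Linear combinations remain almost positive if their coefficients have argument $o(1)$ and total modulus $w^{O(1)}$.
\end{enumerate}

Define
$$Z_a=\sum_{i,t}c_tK(tx_{i+a})\e(tk_i),\qquad Y_a=\im(\omega Z_a),$$
with $\omega=\exp(\pi\sqrt{-1}/4)$ in case (I) and $\omega=1$ in case (II). Thus $-Z_a$ is the mean change in $\sum_if(k_i)$ when a point is added at $a$. We have $|Z_a|\lesssim w$. By (c), keeping only the diagonal terms with $t=1$,
\begin{equation}\label{var}\sigma^2:=\E|Z_0|^2\gg w^{1-\varepsilon}.\end{equation}

\subsection{Large values of $Y_a$}

Let $M(a)=\sum_i\kappa(x_i)\|x_{i+a}\|^{\alpha^2}$, so that $\sum_aM(a)\lesssim w^2$. Put
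$$I=\{0\}\cup\{a:M(a)>w^{0.96}\},\qquad J=\Bigl\{i:\sum_{a\in I}\kappa(x_{i+a})\geq w^{1-2\varepsilon}\Bigr\}.$$
Then $|I|\lesssim w^{1.04}$ and $|J|\leq w^{1.05}$. Let $\xi$ denote the part of the configuration lying on $I$, and also its value. Its cost is at most $w^{0.05}$, outside an event of negligible probability. We have
$$\E[\e(tk_i)\mid\xi]=g_{i,t}\,\e(t(x\xi)_i),\qquad g_{i,t}=\exp\Bigl(-\rho\sum_{a\notin I}K(tx_{i+a})\Bigr).$$
By \eqref{norel}, $g_{i,t}$ is negligible for $i\notin J$ and $0<|t|\leq H$. Set
$$\Phi(\xi)=\sum_{i\in J}\E[f(k_i)\mid\xi],\qquad\text{so that }|\Phi|\lesssim w^{1.05}.$$

\begin{lemma}\label{upper}Outside an event of negligible probability, $\im\Phi\leq w^{2/3}$.\end{lemma}

\begin{proof}Fix $\xi$ of cost at most $w^{0.05}$. Let $B\subset\Z/n$ contain each element independently with probability $\delta=w^{-3/2}$. From a fresh Poisson configuration, delete all points on $I+B$, and then add the translate of $\xi$ by $b$ for each $b\in B$. Let $k'$ be $x$ times the value of the result. For $0<|t|\leq H$,
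$$\Psi(B):=\E[\e(tk'_0)\mid B]=\prod_{b\in B}\e(t(x\xi)_b)\cdot\exp\Bigl(-\rho\sum_{a\notin I+B}K(tx_a)\Bigr).$$
Put $\beta_b=|1-\e(t(x\xi)_b)|+\rho\sum_{a\in I+b}\kappa(tx_a)$. Then $\sum_b\beta_b\lesssim w^{1.05}$ by Lemma \ref{weight}. All the factors of $\Psi$ have modulus at most $1$. So its first difference in $b$ is $O(\beta_b)$, and its second difference in $b\neq b'$ is
$$O\Bigl(\beta_b\beta_{b'}+\rho\sum_{a\in(I+b)\cap(I+b')}\kappa(tx_a)\Bigr).$$
The sum of these bounds over $b,b'$ is $\lesssim w^{2.1}$.

Now $\Psi(\emptyset)$ is negligible, and $\Psi(\{b\})=\E[\e(tk_b)\mid\xi]$. Also $|\Psi(\{b\})-\Psi(\emptyset)|\ll|g_{b,t}|\beta_b$, so the $b\notin J$ contribute a negligible amount. Taylor's formula in $\delta$ and \eqref{hyp} give
$$\delta\sum_{b\in J}\E[\varphi(k_b)\mid\xi]\lesssim\delta^2w^{2.1}+w^\varepsilon(\rho+\delta w^{0.05}).$$
Hence the sum over $J$ is $\lesssim w^{0.6}$. By (b), the contribution of $E$ to this sum has negligible $L^2$ norm when $\xi$ is random.\end{proof}

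\begin{lemma}\label{tailPhi}We have $\PP(|\im(\omega\Phi)|>w^{0.96})\lesssim w^{-100}$.\end{lemma}

\begin{proof}In case (II), $\im\Phi$ has a symmetric law, and Lemma \ref{upper} suffices.

In case (I) we argue in the manner of M.~Riesz's inequality for conjugate functions. For $1\leq r\leq1000$, the moment $\E\Phi^r$ is negligible. Indeed, by subadditivity of $\kappa$, the term of its expansion with frequencies $t_1p^{i_1},\dots,t_rp^{i_r}$, of sum $b$, has modulus at most $c_{t_1}\cdots c_{t_r}\exp(-\frac\rho2\sum_a\kappa((bx)_a))$, and \eqref{norel} applies.

For $0\leq r<500$, put
$$y=\im\Phi,\qquad S_r=\E|\Phi|^{2r}|y|,\qquad Q_r=\E|\Phi|^{2r}\Phi.$$
By (c), $Q_r$ is almost positive. In what follows we omit negligible terms. Since $\bigl||\Phi|^{2r}\Phi-\Phi^{2r+1}\bigr|\leq2r|\Phi|^{2r}|y|$, we have $|Q_r|\leq2rS_r$, hence $\im Q_r=o(S_r)$. Lemma \ref{upper} gives $S_r\leq2w^{2/3}\E|\Phi|^{2r}-\im Q_r$. Therefore
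$$S_r\leq3w^{2/3}\,\E|\Phi|^{2r}.$$
Next, the inequality $|\sin(r+1)\theta|\leq(r+1)|\sin\theta|$ gives
$$|\Phi|^{2r+2}-\re\Phi^{2r+2}\leq2(r+1)^2|\Phi|^{2r}y^2.$$
So $\E|\Phi|^{2r+2}\lesssim w^{1.05}S_r\lesssim w^{1.72}\E|\Phi|^{2r}$. It follows that $\E|\Phi|^{1000}\lesssim w^{860}$, and we conclude by Markov's inequality.\end{proof}

\begin{lemma}\label{tailY}We have $\PP(|Y_a|>w^{0.99})\leq w^{-10}$.\end{lemma}

\begin{proof}We may take $a=0$. Up to a negligible term,
$$\E[Z_0\mid\xi]=\Phi(\xi)-\E_\tau\Phi(\xi+\tau),$$
where $\xi+\tau$ is $\xi$ with one more point at the site $0$. The law of $\xi+\tau$ has density $n_0/\rho$ with respect to that of $\xi$, where $n_0$ is the number of points at $0$. By Lemma \ref{tailPhi} and the Cauchy--Schwarz inequality, $|\im(\omega\Phi(\xi+\tau))|>w^{0.96}$ has probability $\lesssim w^{-49}$. Hence $|\E[Y_0\mid\xi]|\lesssim w^{0.96}$ outside an event of probability $\lesssim w^{-48}$.

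Now reveal the sites $a\notin I$ one at a time. Let $A_a$ be the sum of the $\tau$'s at $a$. Replacing $A_a$ by $0$ changes $Y_0$ by $\lesssim M(a)|A_a|^{\alpha^2}$. So the martingale differences $d_a$ satisfy
$$|d_a|\lesssim M(a)\bigl(|A_a|^{\alpha^2}+\E|A_a|^{\alpha^2}\bigr).$$
For fixed $r\geq1$, we have $\E|A_a|^{r\alpha^2}\leq\rho\,\E|\tau|^{r\alpha^2}\ll\rho$. For fixed $r\geq2$, the Burkholder--Rosenthal inequality \cite{Burkholder} states that
$$\E\Bigl|\sum d_a\Bigr|^r\ll_r\E\Bigl(\sum\E[d_a^2\mid\text{past}]\Bigr)^{r/2}+\sum\E|d_a|^r.$$
Since $M(a)\leq w^{0.96}$ outside $I$ and $\sum_aM(a)\lesssim w^2$, the $L^r$ norm of $Y_0-\E[Y_0\mid\xi]$ is $\lesssim w^{0.98+\varepsilon}$. Markov's inequality with $r=2000$ finishes the proof.\end{proof}

\subsection{Proof of Proposition \ref{key}}

Put $\rho'=w^{-1-\varepsilon}$, $L=w^{0.9975}$ and $Y_a'=Y_a1_{|Y_a|\leq w^{0.99}}$. Given the first configuration, add at each site $a$ a Poisson number of new points, of mean $\rho'(1-Y_a'/L)$. Let $k'$ be the new multiple of $x$. By \eqref{hyp},
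\begin{equation}\label{cost}\E\varphi(k_0')\lesssim w^{-1+3\varepsilon}.\end{equation}
On the other hand, for $|t|\leq H$,
$$\E[\e(tk_0')\mid k]=\gamma_t\,\e(tk_0)\exp(U_t),\qquad U_t=\frac{\rho'}L\sum_aK(tx_a)Y_a',$$
where $\gamma_t=\exp(-\rho'\sum_aK(tx_a))=1+o(1)$. We have $|U_t|\leq1$, and by H\"older's inequality
$$\E|U_t|^3\lesssim(\rho'w/L)^3w^{0.99}\sigma^2\leq w^{-0.005}\rho'\sigma^2/L.$$
We may therefore replace $\exp(U_t)$ by $1+U_t+U_t^2/2$, with a total error $o(\rho'\sigma^2/L)$.

The contribution of $E$ is then negligible. To see this, fix the sites $a,a'$ occurring in $U_t$ and $U_t^2$, use $|K(tx_a)|\ll\kappa(x_a)$, and apply (b) and the Cauchy--Schwarz inequality to the sum over $t$. In the contribution of $f$, the term of order zero is negligible by (a). By Lemma \ref{tailY}, we may replace $Y_a'$ by $Y_a$ in the other two terms, with error $O(w^{-8})$.

\medskip\noindent\emph{First order.} The pairs $(k_0,Y_a)$ and $(k_a,Y_0)$ have the same law. So this term equals $\frac{\rho'}L\E[Y_0\im Z^*]$, where $Z^*$ is $Z_0$ with $c_t$ replaced by $\gamma_tc_t$. By (a), $\E Z^*Z_0$ is negligible. By (c), $\E Z^*\overline{Z_0}=(1+o(1))\sigma^2$. The term is therefore
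$$\bigl(\tfrac12\re\omega+o(1)\bigr)\rho'\sigma^2/L\geq\rho'\sigma^2/(3L).$$

\noindent\emph{Second order.} In case (II) this term vanishes, by the symmetry $A\mapsto-A$. We show that in case (I) it is nonnegative up to a negligible quantity.

For a pair $u=(i,t)$, put $c_u=c_t$ and $b_u=tp^i$, and let $\kappa_u$ be the vector $(\kappa(tx_{i+a}))_a$. Expand $Y_a$ in terms of $Z_a$ and $\overline{Z_a}$. The products without a conjugate are negligible by (a). Since $-\overline\omega^2=\sqrt{-1}$, the rest equals
$$\frac{\rho'^2}{8L^2}\,(2\im T_1+\re T_2),$$
where $T_1$ and $T_2$ collect the products with one and two conjugates. By (c) and translation invariance, up to complex factors $1+o(1)$ and negligible terms,
\begin{align*}T_1&=\frac1n\sum_{u,v,v'}c_uc_vc_{v'}\,(\kappa_u\cdot\kappa_v)(\kappa_v\cdot\kappa_{v'})\,|\nu(b_u-b_v-b_{v'})|,\\
T_2&=\frac1n\sum_{u,v,v'}c_uc_vc_{v'}\,(\kappa_u\cdot\kappa_v)(\kappa_u\cdot\kappa_{v'})\,|\nu(b_u-b_v-b_{v'})|.\end{align*}
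The terms with $|\nu|<\exp(-\log^3w)$ have a negligible total. For the others, $b=b_u-b_v-b_{v'}$ satisfies $V(bx)\lesssim1/\rho$, so $V(bx)=o(V)$. Subadditivity of $\kappa$ then gives
$$\|\kappa_u-\kappa_{v'}\|_2\leq\|\kappa_v\|_2+o(\sqrt V).$$
By \eqref{stable}, $\kappa_u\cdot\kappa_{v'}\geq0.48V$, whereas $\kappa_v\cdot\kappa_{v'}\leq1.01V$. Hence, up to negligible terms, $|T_1|\leq3\re T_2$ and $\im T_1=o(\re T_2)$. This proves the claim.

\medskip
With \eqref{var}, we obtain $\E\varphi(k_0')\gg\rho'\sigma^2/L\gg w^{-0.9975-2\varepsilon}$. This contradicts \eqref{cost}.\hfill$\Box$

\section{Proof of Theorem \ref{structure}}

Theorem \ref{structure} follows from Lemma \ref{stick} and the two theorems of this part.

\begin{theorem}\label{relation}Let $n$ be odd, and let $m$ be any integer satisfying $D(1)$. Then $\wt(bm)\leq C(p)$, where $b=1+p^l$ or $1\leq b\leq C(p)$.\end{theorem}

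Let $W$ be the least of the numbers
$$\wt((1+p^l)m)\quad(l\geq0),\qquad\wt(tm)+\exp\bigl((\log t)^{1/3}\bigr)\quad(t\geq1).$$
We assume that $W$ is large and look for a contradiction. In this proof, $\lesssim$ and $\gtrsim$ hide powers of $\log W$. Note that $W-1\leq\wt(m)\leq pn$. Let $b_0$ be the multiplier $1+p^l$ or $t$ which attains $W$, so $s(b_0)\lesssim1$.

Put $\Lambda=\exp(\sqrt{\log W})$. Starting from $b_0m$, apply Proposition \ref{key}(I) as long as the weight exceeds $\Lambda$. There are $O(\log\log W)$ steps, so the total multiplier has digit sum at most $\exp(O((\log\log W)^2))\leq\Lambda^\varepsilon$. In particular, the hypothesis of (I) holds at every step. Lemma \ref{twosided} now applies to $m$.

Call $y$ \emph{admissible} if $y=Bm$ with $\wt(B)\leq\Lambda$. An admissible $y$ of weight at least $W^{1/10}$ satisfies the hypothesis of Proposition \ref{key}(II). Taking $y=m$ shows that
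\begin{equation}\label{small}W\ll n^{1-\varepsilon}.\end{equation}

\begin{lemma}\label{gap}No admissible $y$ has weight in $[W^{1/100},W^{1/10}]$.\end{lemma}

\begin{proof}Suppose $y=Bm$ has weight $v$ in this interval. Take the symmetric Poisson configuration of Part \ref{P3}, with $H$ and $\alpha$ defined from $W$, but with mean $\rho=W^{-1/2}$. Let $k=mA$. By the definition of $W$, facts (a) and (b) hold as in case (II).

Put $Y_a=\sum_iK(y_{i+a})\im\e(k_i)$. This variable is symmetric, $|Y_a|\lesssim v$, and $\E Y_a^2\gg v$ by (a) and $\nu\geq0$. So for some constant $c>0$,
$$\varpi:=\PP(Y_a<-c\sqrt v)\gtrsim1/v.$$
At each site $a$ with $Y_a<-c\sqrt v$, add to $A$ a Poisson number of terms $\tau Bp^a$, of mean $\delta=v^{-3}$. Let $k'$ be the new multiple of $m$. We expand the exponential as before, this time to first order. The remainder is $\lesssim\delta^2v^2=v^{-4}$. The other terms coming from $E$ are negligible by (b). The first order term is at least $c\delta\varpi\sqrt v\gtrsim v^{-7/2}$. Thus
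$$\E(\im\e+E)(k_0')\gg\delta\varpi\sqrt v.$$
Lemma \ref{twosided} bounds the same expectation by $\lesssim\Lambda(\rho+\Lambda\delta\varpi)$. This is $o(\delta\varpi\sqrt v)$, a contradiction.\end{proof}

\begin{lemma}\label{torsion}There are $y=Bm$ and $t\geq2$, with $B\geq1$ and $s(B),\log t\lesssim1$, such that $\wt(y)>W^{1/10}$ and $\wt(ty)<W^{1/100}$. Moreover, $y=m$ or $\wt(y)\leq W$.\end{lemma}

\begin{proof}Continue the sequence $m,b_0m,\dots$ by applying Proposition \ref{key}(II) as long as the weight exceeds $W^{1/10}$. This takes $O(1)$ steps. Let $y$ and $by$ be the last two terms. By Lemma \ref{gap}, $\wt(by)<W^{1/100}$. We are done unless $b=1+p^l$.

In that case, consider the admissible integers $(1+p^{rl})y$ for $r=1,3,5,\dots$. Consecutive ones differ by $p^{rl}(p^l-1)by$, which has weight less than $2W^{1/100}$. By Lemma \ref{gap}, they all have weight less than $W^{1/100}$. Since $n$ is odd, we may take $r=n$. Then $t=2$ works.\end{proof}

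\noindent\emph{Proof of Theorem \ref{relation}} : Take $y$ and $t$ as in Lemma \ref{torsion}. We first show that most coordinates of $y$ are close to those of a fraction with denominator $t$.

Let $r_\ell\in[0,t)$ be the residue of $p^\ell$ modulo $t$, and let $z^{(\ell)}=(p^\ell-r_\ell)y$. These integers are admissible and $z^{(0)}=0$. Moreover $z^{(\ell+1)}-pz^{(\ell)}$ is $ty$ times a digit. By Lemma \ref{gap}, $\wt(z^{(\ell)})<W^{1/100}$ for all $\ell$.

Put $\eta=1/(10pt^2)$. By Lemma \ref{weight} and averaging, there is an index $i$ such that $\|ty_i\|\leq\eta$, and $\|z_i^{(\ell)}\|\leq\eta$ for $\ell=n$ and for all but $\lesssim W^{1/100}$ of the $\ell\in[0,n)$. Call these $\ell$ good. Choose $c$ with $\|y_i-c/t\|\leq\eta/t$. For good $\ell$,
$$y_{i+\ell}=cp^\ell/t+\vartheta_\ell,\qquad|\vartheta_\ell|\leq2\eta,\qquad t|\vartheta_\ell|=\|ty_{i+\ell}\|.$$
Taking $\ell=n$ shows that the reduced denominator $t'$ of $c/t$ divides $N$.

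If $t'=1$, Lemma \ref{weight} gives $\wt(y)\lesssim W^{1/100}$, which is false. If $t'=2$, it gives $\wt(2y)\lesssim W^{1/100}$ and $\wt(y)\gg n$. The first bound shows that $y\neq m$, so the second contradicts \eqref{small}.

So $t'>2$. Let $\psi_0$ be the odd function equal to $\psi$ off $\Z$ and to $0$ on $\Z$. Put
$$\Sigma(r)=\sum_{0\leq\ell<n}\psi_0(rcp^\ell/t),\qquad\Sigma'(r)=\sum_{0\leq\ell<n}\sin(2\pi rcp^\ell/t).$$
For $0<r<t'$ and good $\ell$, we have $\psi(ry_{i+\ell})=\psi_0(rcp^\ell/t)+r\vartheta_\ell$. Also $\sum|r\vartheta_\ell|\ll\wt(ty)$. Since $y$ satisfies $D(s(B))$, we get $\Sigma(r)\lesssim W^{1/100}$. By oddness and periodicity, $|\Sigma(r)|\ll n^{1/50}$ for all $r$.

Davenport \cite{Davenport} proved that for every fixed $B'$, uniformly in $\theta$,
$$\sum_{v\leq U}\frac{\mu(v)}v\psi_0(v\theta)=-\frac1\pi\sin2\pi\theta+O(\log^{-B'}U).$$
With $B'=4$ and $\log U=n^{1/4}$, we obtain $|\Sigma'(r)|\ll n^{0.27}$ for all $r$. But $p$ has odd order modulo $t'$, so $-1$ is not a power of $p$ modulo $t'$. By orthogonality, the mean of $\Sigma'(r)^2$ over $r\bmod t'$ is then at least $n/2$. This is a contradiction.\hfill$\Box$

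\begin{theorem}\label{integer}Let $p\geq7$, let $n$ be odd and let $m$ be a PN exponent. Then $\wt(tm)\leq C(p)$ for some $1\leq t\leq C(p)$.\end{theorem}

\begin{proof}Otherwise there is a sequence of pairs $(n,m)$ along which $W_1=\min_{t\geq1}(t+\wt(tm))$ tends to infinity. By Theorem \ref{relation}, some $x=(1+p^l)m$ has bounded weight. Put $\lambda=1/(p-1)\leq1/6$, and represent $x_i$ by $\theta_i\in[-\frac12,\frac12)$. Since $x\equiv4\bmod(p-1)$, we have $\sum_i\theta_i\equiv4\lambda\bmod1$.

Let $A=\sum A_ap^a$, where the $A_a$ are independent Poisson variables of mean $W_1^{-1/2}$, and let $k=mA$. By Lemma \ref{weight}, $\E\,\e(tk_0)\to0$ for each fixed $t\neq0$. So the law of $k_0$ tends to the uniform law.

Fix a small $\eta>0$ and put $I=\{i:|\theta_i|>\eta\}$. Then $|I|\ll\log(1/\eta)$ and $\sum_{i\notin I}|\theta_i|\ll\sqrt\eta$. The variable
$$\Delta_a=\sum_{i\in I}\bigl(\psi(k_{i-a}+\theta_i)-\psi(k_{i-a})\bigr)$$
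has mean $o(1)$ and lies in $4\lambda+O(\sqrt\eta)+\Z$. So either $\Delta_a\geq3\lambda$ or $\Delta_a\leq-\lambda$. Its positive part therefore satisfies $\E\Delta_0^+\geq\lambda/2-o(1)$.

Mark each site independently with a fixed small probability $\delta$. Add $(1+p^l)p^a$ to $A$ for each marked $a$ with $\Delta_a>0$; each such term adds $\theta_a$ to $k_0$. Two sites of $I$ are marked with probability $O(\delta^2|I|^2)$. The sites outside $I$ move $k_0$ by at most the sum of $|\theta_a|$ over the marked $a\notin I$. This sum is independent of $k$ and has mean $O(\delta\sqrt\eta)$. By translation invariance, the new multiple $k'$ satisfies
$$\E\psi(k_0')=\delta\,\E\Delta_0^++O(\delta^2|I|^2+\delta\sqrt\eta)+o(1).$$
On the other hand, $D(\lambda)$ gives
$$\E\psi(k_0')\leq2\lambda\delta\,\PP(\Delta_0>0)+o(1)\leq\tfrac23\delta\,\E\Delta_0^++o(1).$$
Choosing first $\eta$ and then $\delta$ small enough gives a contradiction.\end{proof}

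\section{Proof of Theorem \ref{main}}

Let $p\geq7$ and $h=(p-1)/2$. Suppose that for each $C=2,3,\dots$ there is a counterexample $(n,m)$. Along this sequence, the least prime factor of $n$ tends to infinity. We pass freely to subsequences.

\subsection{Reduction to a polynomial}

Choose $u$ with $um\equiv2\bmod N$. By \eqref{dual}, $u$ satisfies $D(1)$. Theorems \ref{integer} and \ref{relation} give
$$tm\equiv a,\qquad bu\equiv c,\qquad\text{hence}\quad ac\equiv2tb\pmod N.$$
Here we may assume that $t$ is fixed, and that $b$ is either a fixed positive integer or $1+p^l$. We may also assume that $a$ and $c$ are sums of a fixed number of terms $\pm p^i$, with fixed signs.

List the exponents of $p$ occurring in $a,b,c$, together with $1$, as a vector of fixed length over $\Z/n$. By a diagonal argument, each integer linear relation between its entries either eventually holds or eventually fails. Let $\Gamma$ be the abelian group, written multiplicatively, with these generators and the relations that eventually hold. It is torsion-free, since $n$ has no small prime factor. It maps to $\Z/n$, and the map is eventually injective on any given finite set.

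Write the generator corresponding to $1$ as $S^e$, where $e\geq1$ and $\Gamma=\langle S\rangle\times\Gamma'$. Put
$$\OO=\Z[S^{\pm1}]/(S^e-p),\qquad\K=\OO\otimes\mathbb Q=\mathbb Q(p^{1/e}),\qquad\RR=\OO[\Gamma'].$$
The ring $\RR$ maps to $\Z/N$, with elements of $\Gamma$ going to powers of $p$. We regard $a,b,c$ as elements of $\RR$.

The ring $\RR$ is free over $\Z[1/p]$, with basis $S^i\gamma'$ for $0\leq i<e$ and $\gamma'\in\Gamma'$. We write $z\geq0$ if all coefficients of $z$ in this basis are nonnegative; then $s(z)$ is the sum of all their base $p$ digits. Every element of $\Z[1/p]$ also has a unique finite expansion with digits in $[-h,h]$. For $z\in\RR$, let $F(z)$ be the sum of these balanced digits over all its coefficients. Then $F(\pm\gamma z)=\pm F(z)$ for $\gamma\in\Gamma$. Modulo $p-1$, $F$ is the ring homomorphism $\RR\to\Z/N\to\Z/(p-1)$.

The digits of a fixed element of $\RR$ eventually occupy distinct positions modulo $n$. So a nonzero element eventually has a nonzero image, and $ac=2tb$ holds in $\RR$. Thus $d=a/t$ divides $b$ in the Laurent polynomial ring $\K[\Gamma']$.

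If $d\in\K\gamma'$ for some $\gamma'\in\Gamma'$, then $a=\gamma P(S)$ with $\gamma\in\Gamma$ and a fixed $P\in\Z[Y]$. This gives (ii) with fixed constants, contrary to our choice. So $b=1+X_1$ with $X_1\notin\langle S\rangle$. Choose a primitive element $T$ of $\Gamma'$ such that $X_1\in\langle S\rangle T^{f_1}$ with $f_1\geq1$. After multiplying $m$ by a power of $p$, and $u,c$ by its inverse, we have
$$d\in\K[T],\qquad d(0)\neq0,\qquad\deg d\geq1,\qquad dc=2(1+X_1).$$

The group of $\gamma\in\langle S,T\rangle$ with $\gamma\equiv\pm1\bmod d$ meets $\langle S\rangle$ trivially. It is therefore generated by one element $X$, of degree $f\geq1$ in $T$. Since $X_1\equiv-1$, we have $X\equiv-1$ and $X_1=X^{2r+1}$ for some $r\geq0$. Put
$$g=(1+X)/d\in\K[T].$$
Then $\deg g<f$ and $c=2g(1-X+\dots+X^{2r})$. Hence $2g\in\OO[T]$, and
\begin{equation}\label{cong}F(2g)=F(c)\equiv2u\equiv2\pmod{p-1}.\end{equation}

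We shall use the following remark. Eventually $\gcd(t,N)$ divides $p-1$, because the order of $p$ modulo $\gcd(t,N)$ is bounded and divides $n$. So an element of $\Z/N$ killed by $t$ is a multiple of $N/(p-1)$.

\begin{lemma}\label{local}Let $k,\mu\in\OO[T^{\pm1}]$ with $dk=\mu\geq0$. Then $F(k)\leq s(\mu)$.\end{lemma}

\begin{proof}In $\Z/N$, the element $mk-\mu$ is killed by $t$, hence fixed under multiplication by $p$. Multiply $k$ and $\mu$ by $1+T^L+\dots+T^{(t-1)L}$, with $L$ large. This multiplies $F(k)$ and $s(\mu)$ by $t$, and gives $mk\equiv\mu\bmod N$. Far along the sequence, the second inequality of \eqref{dual} then reads $F(k)\leq s(\mu)$.\end{proof}

\subsection{Gaining a factor two}

For $z\in\K[T^{\pm1}]$, let $[z]$ be the polynomial of degree less than $f$ congruent to $z$ modulo $1+X$. If $z$ has coefficients in $\OO$, so does $[z]$.

\begin{lemma}\label{jump}Let $\beta\in\OO[T^{\pm1}]$ and $\mu\in\OO$, with $\mu\geq0$ and $\beta g,\mu g\in\RR$. Then
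$$F([\beta g]+\mu g)-F([\beta g])\leq2s(\mu).$$\end{lemma}

\begin{proof}Choose $\beta'\in\OO[T^{\pm1}]$ with $\beta'\pm\beta\geq0$. For large $r$, put
$$k=g\Bigl(\beta\sum_{j=0}^{2r-1}(-X)^j+\mu\sum_{j=0}^{r-1}X^{2j}+2\beta'(1+X^{2r})\Bigr).$$
Then $dk\geq0$ and $s(dk)\leq2rs(\mu)+O(1)$. Apart from boundedly many terms at each end, $k$ equals
$$\sum_{j<r}X^{2j}\bigl([\beta g]+\mu g-X[\beta g]\bigr).$$
So $F(k)=r\bigl(F([\beta g]+\mu g)-F([\beta g])\bigr)+O(1)$. Apply Lemma \ref{local} and let $r\to\infty$.\end{proof}

\begin{lemma}\label{half}We have $g\in\OO[T]$ and $F(g)\equiv1\bmod(p-1)$. For all $\beta\in\OO[T^{\pm1}]$ and all $\mu\in\OO$ with $\mu\geq0$,
$$F([\beta g]+\mu g)-F([\beta g])\leq s(\mu).$$\end{lemma}

\begin{proof}Let $\Omega$ be the set of basis elements at which the coefficient of $g$ is not in $\Z[1/p]$. Suppose that $\Omega$ is nonempty.

Let $\lambda(\beta)\in\mathbb Q$ be the coefficient of $[\beta g]$ at $1$. Its coefficient at $\gamma\in\Omega$ is then $\lambda(\gamma^{-1}\beta)$. If $\lambda(z\beta)=0$ for all $\beta$, then $[zg]=0$, that is, $d$ divides $z$. So the linear forms $\beta\mapsto\lambda(\gamma^{-1}\beta)$ are nonzero.

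None of these forms is a negative multiple of another. Otherwise $\gamma'/\gamma\equiv-r\bmod d$ for some $\gamma,\gamma'\in\Omega$ and some rational $r>0$. Raising to the power $f$ shows that $r^f$ is a power of $p^{1/e}$, so $r\in p^\Z$. Then $\gamma'/(r\gamma)$ is an element of $\langle S,T\rangle$ congruent to $-1$, whose degree in $T$ lies strictly between $-f$ and $f$. This contradicts the choice of $X$.

It follows that $\sum_{\gamma\in\Omega}\mathrm{sign}\,\lambda(\gamma^{-1}\beta)$ changes across each of the corresponding hyperplanes. Being odd, it is negative for some $\beta$ on none of them. After scaling, we may assume that $\beta\in2\OO[T^{\pm1}]$, and that $[\beta g]+g$ and $[\beta g]$ have the same signs on $\Omega$.

If $z,z'\in\frac12\Z[1/p]\setminus\Z[1/p]$, then all but $O(1)$ of the balanced digits of $z+p^\ell z'$ in positions $0,\dots,\ell$ equal $-h\,\mathrm{sign}(z)$. So with $\mu=1+p^\ell$, the left side of Lemma \ref{jump} tends to $+\infty$ with $\ell$, while the right side is $4$. Hence $g\in\OO[T]$.

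By \eqref{cong}, $F(g)\equiv1$ or $1+h\bmod2h$. For $\mu=S^i$, the left side of Lemma \ref{jump} is congruent to $F(g)$ modulo $2h$ and is at most $2$. In the second case it is therefore always negative. This gives $F(jg)\leq-j$ for all $j\geq1$, which is absurd since $F(jg)=O(\log2j)$. So $F(g)\equiv1$, and the left side is at most $1$. For general $\mu$, add its digits one unit at a time.\end{proof}

\begin{lemma}\label{double}Let $k,\mu\in\OO[T^{\pm1}]$ with $dk=\mu\geq0$. Then $2F(k)\leq s(\mu)$.\end{lemma}

\begin{proof}Write $k=\sum k^{(j)}T^j$ and $\mu=\sum\mu^{(j)}T^j$. Let $k^{<j}$ and $\mu^{<j}$ be their parts of degree less than $j$. Since $g\mu=(1+X)k$, we have
$$g\mu^{<j}=(1+X)k^{<j}+T^jP_j,$$
where $P_j$ is a polynomial of degree less than $f$. Thus $P_j=[T^{-j}\mu^{<j}g]$, and $P_j=0$ for large $|j|$. Moreover
$$TP_{j+1}=(P_j+\mu^{(j)}g)-k^{(j)}-k^{(j)}X.$$
Here $P_j+\mu^{(j)}g$ has degree less than $f$, and its constant term must be $k^{(j)}$. So
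$$F(P_{j+1})=F(P_j+\mu^{(j)}g)-2F(k^{(j)}).$$
Summing over $j$ and using Lemma \ref{half}, we get
$$2F(k)=\sum_j\bigl(F(P_j+\mu^{(j)}g)-F(P_j)\bigr)\leq s(\mu).$$\end{proof}

\subsection{End of the proof}

Fix a pair $(n,m)$ far along the sequence, and let $\pi:\langle S,T\rangle\to\Z/n$ be the corresponding surjection. In $\Z/N$, the element $mg-1-X$ is killed by $t$, so it is a multiple of $N/(p-1)$. It vanishes modulo $p-1$, because $m\equiv2$ and $g\equiv1$. As $N/(p-1)\equiv n$ is prime to $p-1$, we get
$$mg\equiv1+X\pmod N.$$
The image of $g$ is odd and $\gcd(1+X,N)=2$, so $g$ is invertible modulo $N$. Choose $A\in[0,N)$ with $gA\equiv N/2-1$. Then $(1+X)A\equiv-m$.

We lift the digits of $A$ periodically. Let $\mathcal Q=\{S^iT^j:|i|,|j|\leq R\}$, and let $\tilde A=\sum_{\gamma\in\mathcal Q}A(\gamma)\gamma$, where $A(\gamma)$ is the digit of $A$ in position $\pi(\gamma)$. By Lemma \ref{double},
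\begin{equation}\label{box}2F(g\tilde A)\leq s((1+X)\tilde A).\end{equation}
For $z\in\OO[T^{\pm1}]$, let $\theta_\gamma(z)$ be the coefficient of $\gamma z$ at $1$, taken modulo $1$. Then
$$F(z)=(p-1)\sum_\gamma\psi\bigl(\theta_\gamma(z)+\tfrac12\bigr),\qquad s(z)=(p-1)\sum_\gamma\{\theta_\gamma(z)\}\quad(z\geq0).$$
For fixed $z$, the difference $\theta_\gamma(z\tilde A)-(zA)_{\pi(\gamma)}$ tends to $0$ as $\gamma\in\mathcal Q$ moves away from the boundary of $\mathcal Q$. The $\gamma\notin\mathcal Q$ contribute $O(R)$ to these sums. No coordinate of $N/2-1$ equals $\frac12$, and no coordinate of $-m$ equals $0$. So we may multiply \eqref{box} by $n/|\mathcal Q|$ and let $R\to\infty$. We obtain
$$2(nh-1)\leq s(\langle-m\rangle)=2nh-s(\langle m\rangle).$$
Hence $s(\langle m\rangle)\leq2$. Since $\langle m\rangle$ is even and nonzero, (i) holds. This contradicts the choice of $(n,m)$ and proves Theorem \ref{main}.\hfill$\Box$

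\section{The remaining cases}

For a given $p\geq7$, Theorem \ref{main} reduces the conjecture in all large prime degrees to finitely many formulas $P(p^{1/e})/t$. Those with $e=t=1$ and a positive value are fixed integers, and are settled by \cite{Leducq,Zieve}. We have not excluded the others. For them the variable $T$ of Part 5 is absent, so Lemma \ref{double} is not available. In characteristic $2$, the Welch and Niho AB exponents have this shape, with $e=2$ and $e=4$.

For $p=3$ and $p=5$, and for odd $n$ with small prime factors, we only obtain Theorem \ref{structure}. For even $n$, our results apply to the restriction of $x\mapsto x^m$ to the subfields of odd degree.

\end{document}
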